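# Absence of the dimer phase and proof of the chiral Haldane phases in the SU(N) spinor boson chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain with one quark and one antiquark per site has been proposed as a bosonic realization of the SU(3) Haldane phase, and numerical work found a transition to a dimer phase near its "dimer point". We prove that this dimer phase does not exist. For every $N\ge3$, dimer order occurs at the dimer point and nowhere else in a neighbourhood of it. The rest of the neighbourhood consists of two gapped chiral Haldane phases and the first-order line between them. For large $N$ the proof reaches the Heisenberg point. It shows that the SU($N$) Heisenberg chain in the adjoint representation is gapped and has two topological ground states that break inversion symmetry.

## 1. Introduction

Haldane's prediction of a gap in integer-spin chains [2] has a richer counterpart for SU($N$) spins, which admit $N-1$ non-trivial symmetry-protected topological phases [3]. Two of them occur naturally in the adjoint representation. They are exchanged by inversion and are called chiral Haldane phases. Valence-bond models realize them exactly [4,5]. For the Heisenberg chain itself, the evidence has come from numerics and field theory [5–7].

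Xu [1] embedded the SU(3) chain in a family of two-species boson models. From density matrix renormalization group (DMRG) calculations he obtained a phase diagram with a Haldane phase and a small dimer phase. On its inversion-symmetric line this family is a case of the ladder of Capponi, Fromholz, Lecheminant and Totsuka [7]. They identified four competing valence-bond states and compared their energies in a formal $1/N$ expansion.

On the rigorous side, the SU($N$) singlet-projector chain is known to dimerize for all $N\ge3$ [8–10], and this order is stable under an exchange term for large $N$ [11]. Recently the spin-one Haldane gap was proved by a bootstrap on partition functions [12]. Grover extended that method to nearly degenerate ground states [13].

In this work we determine the phase diagram around the dimer point for all $N\ge3$. We write the energy difference between the dimerized and chiral states as a sum of squares, which fixes its sign without an expansion in $1/N$. We then pass to long rings with the bootstrap, using analytic starting estimates that are uniform in $N$.

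## 2. The bosonic model

Each site of a ring of even length $L$ carries a quark $a_i$ and an antiquark $b_i$, each with $N$ states. Let $X$ exchange two particles, and let $P$ project a quark–antiquark pair onto $N^{-1/2}\sum_\alpha|\alpha\alpha\rangle$. The Hamiltonian is

$$H=\sum_i\Big[t\,(X_{a_ia_{i+1}}+X_{b_ib_{i+1}})-Ng\,P_{a_ib_{i+1}}-N\delta\,P_{b_ia_{i+1}}\Big].\tag{1}$$

For $N=3$ and $g=g_0$ this is the model of [1]. It has three special points:

- The valence-bond-solid (VBS) point is $t=\delta=0$.
- The dimer point is $t=0$, $\delta=g$.
- The Heisenberg point is $t=\delta=g$. There $H=2g\sum_{i,m}T^m_iT^m_{i+1}$, with $T_i^m$ the total SU($N$) generators of a site.

Let $\mathcal C$ exchange $a_i$ and $b_i$ on every site. Like inversion, it interchanges $g$ and $\delta$. For $g=\delta$, the *twisted ring* is obtained by conjugating the bond $(L,1)$ with the exchange on site 1.

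We use three observables:

$$\mathcal Q=\sum_i(P_{a_ib_{i+1}}-P_{b_ia_{i+1}}),\qquad \mathcal D=\sum_i(-1)^id_i,\qquad U_\alpha=\exp\Big(\frac{2\pi i}L\sum_jj\,\Delta n_{j,\alpha}\Big).$$

Here $\Delta n_{j,\alpha}$ counts quarks minus antiquarks of colour $\alpha$. The $d_i$ are translates of any local Hermitian operator, and $d_i=\Delta n_{i,\alpha}\Delta n_{i+1,\alpha}$ gives the dimer order of [1]. The operator $\mathcal Q$ measures chirality. The expectation of $U_\alpha$ is a known topological index [16].

## 3. The phase diagram

**Theorem.** There is a constant $s_0>0$, independent of $N$, with the following property. Let $N\ge3$, $g>0$, $\delta\ge0$ and

$$t^2\le\min\{1,(s_0N)^2\}\,g\delta.\tag{2}$$

Then the following hold for all sufficiently large even $L$.

**(a)** If $\delta\ne g$, the ground state is unique, with a gap bounded below uniformly in $L$. For $\delta<g$, a gapped SU($N$)-symmetric path joins $H$ to the VBS point, and $\langle U_\alpha\rangle\to e^{-2\pi i/N}$ as $L\to\infty$. For $\delta>g$ the mirror statement holds, with limit $e^{2\pi i/N}$.

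**(b)** If $\delta=g$ and $t\ne0$, the two lowest levels have a splitting exponentially small in $L$. The gap above them is at least $t^2/(Ng)$. They span two translation-invariant states $\Psi_R,\Psi_L$, exchanged by $\mathcal C$ and by inversion, with

$$\pm\langle\mathcal Q\rangle\ge cL,\qquad \langle U_\alpha\rangle\to e^{\mp2\pi i/N},$$

where $c>0$ is universal. The ground-state energy density has a kink across $\delta=g$.

**(c)** There is no dimer order in either case. All these low-lying states satisfy $\langle\mathcal D\rangle=0$ and $\langle\mathcal D^2\rangle=O(L)$.

For $N=3$, the region (2) contains the line $t=0$ and a full neighbourhood of the dimer point. The theorem therefore excludes the dimer phase reported there in [1]. For $N\ge1/s_0$, the region contains all three segments joining the special points.

**Corollary.** For $N\ge1/s_0$, consider the Heisenberg chain $2\sum_{i,m}T_i^mT_{i+1}^m$ with the adjoint representation on every site. On long even rings it has the two chiral Haldane states of (b), with a gap of at least $1/N$ above them.

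*Conventions.* Except in Sec. 7 and where stated, $c$ and $C$ are universal positive constants. The scale $\ell$ is a large power of 4 with $\ell^{100}\ge N$, and $r=\sqrt\ell$. A quantity is *negligible* if it is bounded by $Ce^{-cr}$. Powers of $\ell$ and $N$ preserve this property. The symbol $o(1)$ refers to $\ell\to\infty$, uniformly in the other parameters.

## 4. Physics at the dimer point

At $t=0$ the model splits into the chains $A=(a_1,b_2,a_3,\dots)$ and $B=(b_1,a_2,b_3,\dots)$. For $g=1$, each chain contributes to $H/N$ a copy or a translate of

$$K_\delta=-\sum_{x\text{ odd}}P_{x,x+1}-\delta\sum_{x\text{ even}}P_{x,x+1}.$$

At $\delta=1$ each chain has two dimerized ground states [9]. We label them $\sigma=\pm$ on $A$ and $\sigma'=\pm$ on $B$, where $+$ means strong odd bonds. The two products with $\sigma=\sigma'$ have dimer order. The two with $\sigma=-\sigma'$ are translation invariant and chiral.

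For $N=3$, $K_1$ is the biquadratic spin-one chain. Its Bethe-ansatz solution [14] gives $H$ an energy of $-3.5937$ per site and a gap of $0.173$, to be compared with $-3.594$ and $0.16$ in [1]. These values are not used below.

### Loop representation

Expand $\mathrm{Tr}\,e^{-\beta K_\delta}$ in insertions of $P$, called bridges. A bridge joins two neighbouring world lines just below it and again just above it, so the world lines form loops. A configuration has weight [8]

$$N^{\#\text{loops}-\#\text{bridges}}\,\delta^{n_{\rm even}},$$

where $n_{\rm even}$ counts the bridges on even bonds.

At $\delta=1$ the two ground states correspond to loop measures $\phi^\pm$ in the plane, which are translates of each other. Let $p_\sigma(x,x',\tau)$ be the $\phi^\sigma$-probability that $(x,0)$ and $(x',\tau)$ lie on one loop. Write

$$p_\sigma(x,x+j,\tau)=p_0(j,\tau)-\sigma(-1)^xp_1(j,\tau).$$

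The dimerization of one chain is

$$\mu=\langle P_{12}\rangle_+-\langle P_{12}\rangle_-=2(1-N^{-2})\,p_1(1,0).$$

The following estimates are proved in the Appendix.

**Proposition 1.** Let $L$ and $\beta$ be powers of two in $[\ell,\ell^4]$.

**(i)** At $\delta=1$, $\mathrm{Tr}\,e^{-\beta K_1}=2e^{-f_0L\beta}(1+\text{negligible})$, where $f_0$ depends only on $N$. Outside a negligible event, one of two disjoint, equally likely events $\Omega_\pm$ occurs, and on each of them all loops have diameter less than $r$. Given $\Omega_\sigma$, the configurations in boundedly many squares of side $8r$, at mutual distance at least $100r$, are independent with law $\phi^\sigma$, up to a negligible error in total variation.

**(ii)** We have $p_\sigma(x,x',\tau)\le Ce^{-c(|x-x'|+|\tau|)}$ and $\mu\ge c$.

**(iii)** If $0\le\delta\le1-\ell^{-2}\ln^2\ell$ and $L,\beta\in\{\ell,2\ell\}$, then $\mathrm{Tr}\,e^{-\beta K_\delta}=e^{-f(\delta)L\beta}(1+o(1))$, where $f(\delta)$ does not depend on $L,\beta$.

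We extract eigenvalues from partition functions with an elementary lemma.

**Lemma 1.** Let $D\in\{1,2,4\}$ and $y_j\ge0$. Suppose $|\sum_jy_j^n-D|\le\varepsilon$ for $n=1,2,4$, with $\varepsilon$ small. Then exactly $D$ of the $y_j$ are $1+O(\sqrt\varepsilon)$, and the others sum to $O(\varepsilon)$.

*Proof.* We have $\sum_jy_j(y_j-1)^2(y_j+2)=\sum_j(y_j^4-3y_j^2+2y_j)\le6\varepsilon$. So each $y_j\ge1/2$ is $1+O(\sqrt\varepsilon)$, and the others sum to $O(\varepsilon)$. The case $n=1$ fixes the count. ∎

### Lifting the degeneracy

Normalize $g=e^h$ and $\delta=e^{-h}$, and put $s=t/N$. Let $V=\sum_i(X_{a_ia_{i+1}}+X_{b_ib_{i+1}}-2/N)$. Dropping a constant, we replace $H/N$ by

$$H'=K_1^A+K_1^B-h\mathcal Q+sV+O(h^2L).$$

For $s\neq0$, let $\ell$ be the least power of 4 with $\ell^{100}\ge1/|s|$. Condition (2) gives $|s|\le\min(s_0,1/N)$, so $\ell$ is large and $\ell^{100}\ge N$.

**Proposition 2.** Let $0\le h\le\ell^{-15}$, and let $L\in[\ell,\ell^3]$ be a power of two. The four lowest eigenvalues of $H'$ are

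$$E_{\sigma\sigma'}=L\Big[2f_0-\tfrac12h\mu(\sigma-\sigma')-s^2(\chi_0-\sigma\sigma'\chi_1)\Big]+O\big(\ell^{11}(|s|^3+|s|h+h^2)\big),\tag{3}$$

where

$$\chi_k=(1-N^{-2})\int_0^\infty\!d\tau\sum_{j\in\mathbb Z}\big[p_k(j,\tau)+p_k(j+2,\tau)\big]^2,\qquad\chi_1\ge c.\tag{4}$$

All other eigenvalues exceed $2Lf_0+1/(2\ell)$. The same holds for the twisted ring at $h=0$, except that only the two levels with $\sigma=\sigma'$ are present.

Since $\chi_1>0$, exchange of either sign favours the chiral states.

*Proof.* Let $H_0$ be $H'-2Lf_0$ at $s=h=0$. The periodic ring has four phases $(\sigma,\sigma')$. The twist joins $A$ and $B$ into one chain of length $2L$, whose two phases have $\sigma=\sigma'$. Locally the two rings are identical, so we treat them together.

Apply Lemma 1 to the eigenvalues of $e^{-\ell H_0}$, using Proposition 1(i). The operator $H_0$ has one negligible eigenvalue per phase, and all its other eigenvalues exceed $1/\ell$. If $\Pi$ projects onto the former, then $e^{-\tau H_0}-\Pi$ is negligible in trace norm for $\ell\le\tau\le\ell^4$.

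Inserting operators $P$ or $X$ into the trace multiplies the weight of a configuration by $N^{\Delta(\#\text{loops})-\#P}$. On the small-loop events this factor is as follows.

- One $P$ gives $1$ if its two points lie on one loop, and $N^{-2}$ otherwise.
- One $X$ merges two loops, so $X-1/N$ gives zero.
- Two $X$'s merge two loops and split them again if their points are pairwise connected. Otherwise they merge twice. So two factors $X-1/N$ give $1-N^{-2}$ in the first case and zero in the second.

These factors multiply when no loop meets two different groups of insertions.

Let each of $Y_1,\dots,Y_k$, with $k\le4$, be $\mathcal Q$, $V$, or $Ve^{-\tau H_0}V$ with $\tau\le\ell^2$. Insert them at equally spaced times in the trace at $\beta=\ell^4$. Proposition 1(i),(ii) gives

$$\mathrm{Tr}(\Pi Y_1\Pi\cdots\Pi Y_k)=\sum_{\text{phases}}\ \prod_{j=1}^k\langle Y_j\rangle_{\sigma\sigma'}+\text{negligible},\tag{5}$$

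where the expectations are taken in $\phi^\sigma\otimes\phi^{\sigma'}$. We have $\langle\mathcal Q\rangle_{\sigma\sigma'}=L\mu(\sigma-\sigma')/2$ and $\langle V\rangle_{\sigma\sigma'}=0$. In particular, (5) with $k=2$ shows that $\Pi V\Pi$ is negligible.

The operator $V$ couples site $x$ of $A$ to sites $x\pm1$ of $B$. Hence, up to negligible terms,

$$\begin{aligned}\langle Ve^{-\tau H_0}V\rangle_{\sigma\sigma'}&=(1-N^{-2})\sum_{x,x'}\ \sum_{y=x\pm1,\ y'=x'\pm1}p_\sigma(x,x',\tau)\,p_{\sigma'}(y,y',\tau)\\&=(1-N^{-2})L\sum_j\Big\{[p_0(j)+p_0(j+2)]^2-\sigma\sigma'[p_1(j)+p_1(j+2)]^2\Big\}.\end{aligned}$$

In the second line we suppressed $\tau$. The mixed terms cancel in the sum over $x$. The other terms follow from $(-1)^{x+y}=-1$ and from the four values $j,j,j\pm2$ of $y'-y$.

The perturbation has norm $O(L(|s|+h))\ll1/\ell$. By second-order degenerate perturbation theory, the low eigenvalues of $H'-2Lf_0$ agree, within the error in (3), with those of

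$$H_{\rm eff}=\Pi\Big[-h\mathcal Q+sV-s^2\int_0^{\ell^2}Ve^{-\tau H_0}V\,d\tau\Big]\Pi.$$

Equation (5) determines $\mathrm{Tr}\,H_{\rm eff}^k$ for $k\le4$. It therefore determines the characteristic polynomial and its roots up to negligible errors. This gives (3).

It remains to bound $\chi_1$. A bridge touches a given site within time $\tau$ with probability at most $2\tau$ (see the Appendix). So $p_1(1,\tau)\ge\mu/4$ for $\tau\le\mu/8$. Moreover,

$$p_1(1,\tau)=\sum_{k\ge0}(-1)^k\big[p_1(2k+1,\tau)+p_1(2k+3,\tau)\big].$$

The terms decay exponentially, uniformly in $N$. One of boundedly many terms therefore has modulus at least $c$, and so $\chi_1\ge c$. ∎

## 5. From finite rings to long rings

Let $Z(L,\beta)=\mathrm{Tr}\,e^{-\beta H'}$. For $g=\delta$, let $Z_{\mathcal C}=\mathrm{Tr}\,\mathcal Ce^{-\beta H'}$, and let $Z_{\rm tw}$ be the partition function of the twisted ring.

We first construct a spatial transfer operator, following [12]. Take fundamental generators $T^m$ that are each real or imaginary, with $\mathrm{tr}\,T^mT^n=\delta^{mn}/2$. On one site put $u_1^m=T^m\otimes1$, $u_2^m=-1\otimes\bar T^m$ and $\theta(Y)=\mathcal C\bar Y\mathcal C$. Up to a constant, a bond of (1) is

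$$-2\sum_{m,k,l}J_{kl}\,u_k^m\otimes\theta(u_l^m),\qquad J=\begin{pmatrix}g&t\\t&\delta\end{pmatrix}.$$

If $t^2\le g\delta$, taking the square root of $J$ brings the bond to the form $-\sum_\nu F_\nu\otimes\theta(F_\nu)$.

Expand the trace in time-ordered insertions, and let $\omega$ be the list of times and labels $\nu$ on one bond. A site between lists $\omega$ and $\omega'$ contributes the trace of the time-ordered product of the $\theta(F_\nu)$ from $\omega$ and the $F_\nu$ from $\omega'$.

This kernel is square integrable. It is also Hermitian, because $\theta$ is an antilinear involutive automorphism that conjugates the trace. It defines a self-adjoint operator $\mathcal T_0$. Inserting $\mathcal C$ into the site trace gives a second self-adjoint operator $\mathcal T_1$.

For $g=\delta$, $\mathcal C$ permutes the $F_\nu$ up to signs. This signed relabelling is a unitary involution $\hat{\mathcal C}$ that commutes with $\mathcal T_0$. Thus

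$$Z=\mathrm{Tr}\,\mathcal T_0^L,\qquad Z_{\mathcal C}=\mathrm{Tr}\,\mathcal T_1^L,\qquad Z_{\rm tw}=\mathrm{Tr}\,\hat{\mathcal C}\mathcal T_0^L.\tag{6}$$

**Lemma 2.** There is a universal $\varepsilon_0>0$ with the following property. Let $t^2\le g\delta$ and $D\in\{1,2\}$, with $g=\delta$ if $D=2$. Suppose there are $f$, an even $L_0\ge4$ and $\beta_0>0$ such that, for $L\in\{L_0,2L_0\}$ and $\beta\in\{\beta_0,2\beta_0\}$,

$$|e^{fL\beta}Z-D|<\varepsilon_0,\qquad\text{and, if }D=2,\qquad e^{fL\beta}Z_{\mathcal C}<\varepsilon_0,\quad e^{fL\beta}Z_{\rm tw}<\varepsilon_0.$$

Then there is $f_\infty$ with $|f_\infty-f|\le1/(L_0\beta_0)$ such that, for every even $L\ge L_0$:

- $D$ eigenvalues lie within $\beta_0^{-1}2^{-L/L_0}$ of $Lf_\infty$;
- all other eigenvalues exceed $Lf_\infty+2/\beta_0$.

The case $D=1$ is a form of the criterion in [12]. The case $D=2$ is a variant of [13], with a bound on $Z_{\rm tw}$ replacing the assumption there on the ordering of energies.

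*Proof.* The *temporal sectors* $(Z\pm Z_{\mathcal C})/2$ are sums of exponentials in $\beta$. By (6), the *spatial sectors* $(Z\pm Z_{\rm tw})/2$ are sums of exponentials in even $L$. For $D=1$, take $Z$ as the only sector of each kind and ignore the twists.

We use one fact repeatedly. If nonnegative numbers have sum and sum of squares $1+O(\varepsilon)$, then the largest is $1+O(\varepsilon)$ and the rest sum to $O(\varepsilon)$.

Write $z(m,n)=e^{fL\beta}Z$ at $(L,\beta)=(mL_0,n\beta_0)$, and likewise $z_{\mathcal C}$ and $z_{\rm tw}$. Then $z_{\mathcal C}(m,n)\le z_{\mathcal C}(1,n)^m$ and $z_{\rm tw}(m,n)\le z_{\rm tw}(m,1)^n$.

Assume the hypothesis with error $\varepsilon$. The fact, applied to the temporal sectors at $m=1,2$, extends the hypothesis to $n=4$ with error $O(\varepsilon)$. Applied to the spatial sectors at $n=1,2,4$, it extends the hypothesis to $m=4$. It then applies to the temporal sectors at $m=4$ as well.

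For $m,n\in\{2,4\}$, all subleading terms and both twisted functions are now $O(\varepsilon^2)$. Hence

$$z(m,n)/D=A_n^{\,m}+O(\varepsilon^2)=B_m^{\,n}+O(\varepsilon^2),$$

with $A_n,B_m=1+O(\varepsilon)$. It follows that

$$\ln\frac{z(m,n)}D=\frac{mn}4\ln\frac{z(2,2)}D+O(\varepsilon^2).$$

After changing $f$ by $O(\varepsilon/(L_0\beta_0))$, the hypothesis holds at $(2L_0,2\beta_0)$ with error $C\varepsilon^2$.

Iterate this step. At $(L_k,\beta_k)=2^k(L_0,\beta_0)$ the error $\varepsilon_k$ satisfies $C\varepsilon_k\le e^{-10\cdot2^k}$, provided $\varepsilon_0$ is small. The successive values of $f$ converge to some $f_\infty$, with remainder $O(\varepsilon_k/(L_k\beta_k))$.

For even $L\in[L_k,2L_k]$, (6) extends the estimates at $\beta_k$ and $2\beta_k$ to length $L$. Each temporal sector then has one weight $e^{-\beta_k(E-Lf_\infty)}=1+O(\varepsilon_k)$, and its other weights are $O(\varepsilon_k)$. Taking logarithms proves the lemma. ∎

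## 6. The gap and the chiral order

By symmetry we may assume $\delta\le g$. We fix a large universal constant $M$ and then take $s_0$ small.

**Step 1: $h\ge\ell^{-15}$, or $t=0$ and $\delta<g$.** Rescale to $g=1$. For $t=0$, Proposition 1(iii) at a large enough scale verifies Lemma 2 with $D=1$. For $t\neq0$, use Proposition 1(iii) at the scale $\ell^8$. The exchange changes $\ln Z$ by only $O(|s|\ell^{16})=o(1)$, so the lemma again applies.

**Step 2: $|s|^{5/2}\le h\le\ell^{-15}$.** Take $L_0=\ell$ and $\beta_0=M/(h\ell)$. Let $f$ be the bracket in (3) for $(\sigma,\sigma')=(+,-)$.

The error in (3), multiplied by $\beta_0$, is $O(M\ell^{-5})$. So the lowest level has weight $1+o(1)$, and the next three have weights $O(e^{-\mu M})$. The remaining levels contribute at most $N^{4\ell}e^{-\beta_0/(4\ell)}=o(1)$. Lemma 2 applies with $D=1$.

**Step 3: $h=0$.** Let $\Pi_2$ project onto the two lowest levels. For $L$ as in Proposition 2, they are separated from the rest by at least $\chi_1s^2L$. Since $\mathcal C$ anticommutes with $\mathcal Q$, the eigenvalues of $\Pi_2\mathcal Q\Pi_2$ have the form $\pm L\mu_L$ with $\mu_L\ge0$.

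Compare first-order perturbation theory in $h$ with (3) at $h=|s|^{5/2}$. This gives

$$\mu_L=\mu+O(\ell^{11}|s|^{1/2})=\mu+o(1)\qquad(L\in[\ell,\ell^3]\text{ a power of two}).\tag{7}$$

In particular $\mu_L\ne0$, so the two levels have opposite $\mathcal C$-parity.

Take $L_0=\ell$, $\beta_0=M/(s^2\ell)$ and $f=2f_0-s^2(\chi_0+\chi_1)$. The two chiral levels have weights $1+o(1)$, and they cancel in $Z_{\mathcal C}$ up to $o(1)$. The dimerized levels, including both low levels of the twisted ring, have weights $O(e^{-2\chi_1M})$. The remaining levels contribute $o(1)$, as in Step 2.

Lemma 2 now applies with $D=2$. For every even $L\ge\ell$, two levels lie within $2^{-L/\ell}$ of $Lf_*$, for some $f_*$. The gap above them is at least $s^2\ell/M\ge s^2$. In the units of (1), $s^2$ corresponds to $t^2/(Ng)$.

Thus $\mu_L$ is defined for all even $L\geq\ell$. When $hL\ll s^2$, the two lowest levels of $H'$ are

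$$Lf_*\mp hL\mu_L+O\big(2^{-L/\ell}+h^2L^2/s^2\big),\tag{8}$$

and all others exceed $Lf_*+s^2/2$.

**Step 4: the chiral order persists on long rings.** Let $L\ge\ell^2$ be a power of two. Choose $\beta=L^{200}$ and $h=1/(\beta L^2)$. We have $s^{-2}\le L^{100}$. So for even $nL$ with real $n\in[1,8]$, (6) and (8) give

$$\sum_jy_j^n=e^{f_*nL\beta}Z(nL,\beta)=2\cosh(n\mu_{nL}/L)+O(L^{-4}).$$

Here $y_j=e^{f_*L\beta}|\lambda_j|^L$, and the $\lambda_j$ are the eigenvalues of $\mathcal T_0$.

By Lemma 1, two of the $y_j$ are $1+O(1/L)$ and the rest sum to $O(L^{-2})$. For $n\ge2$, the left side is therefore $2+A'n+B'n^2+O(L^{-3})$, with $A',B'$ independent of $n$. Hence

$$\mu_{nL}^2=L^2B'+L^2A'/n+O(1/L),\qquad2\le n\le8.\tag{9}$$

Put $m_k=\mu_{2^k\ell^2}^2$. Taking $n=2,4,8$ in (9) gives

$$m_{k+3}-m_{k+2}=\tfrac12(m_{k+2}-m_{k+1})+O(2^{-k}\ell^{-2}).$$

By (7), $m_1$ and $m_2$ equal $\mu^2+o(1)$. Summing the recursion shows that every $m_k$ with $k\ge1$ does too. Equation (9) covers the intermediate lengths. Thus

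$$\mu_L=\mu+o(1)\quad\text{for all even }L\ge2\ell^2.\tag{10}$$

**Step 5: $0<h<|s|^{5/2}$.** Let $L_0$ be the least power of two above $h^{-1/100}$, so that $L_0\ge2\ell^2$. Take $\beta_0=M/(hL_0)$ and $f=f_*-h\mu$.

The errors in (8), multiplied by $\beta_0$, are $O(ML_0^{100}2^{-\sqrt{L_0}}+MhL_0/s^2)=o(1)$. By (10), the lowest level has weight $1+o(1)$ and the second has weight $O(e^{-2\mu M})$. The rest contribute at most $N^{4L_0}e^{-\beta_0s^2/2}$. This is $o(1)$, since $\beta_0s^2\ge h^{-0.19}$ and $N\le h^{-0.4}$.

Lemma 2 with $D=1$ gives a unique ground state with

$$\text{gap}\ge h^{0.99}/M,\qquad f_\infty\le f_*-h\mu+h/M\le f_*-h\mu/2.\tag{11}$$

The energy density is even in $h$, so the second bound proves the kink. This establishes all the spectral statements of the theorem, and (10) gives the chiral order.

## 7. Identifying the Haldane phases

Constants in this section may depend on $N$ and the couplings.

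**The gapped path.** For $\delta<g$, first reduce $t$ to zero and then reduce $\delta$ to zero. This path stays in (2). The hypothesis of Lemma 2 is an open condition, so compactness gives one gap bound for the whole path.

**The index.** We use the twist argument of [16]. Each bond conserves every colour charge, so

$$\|U_\alpha^\dagger HU_\alpha+U_\alpha HU_\alpha^\dagger-2H\|=O(1/L).$$

A unique ground state $\psi$ with gap $\gamma$ therefore satisfies $\|U_\alpha\psi-z\psi\|^2\le C/(\gamma L)$, where $z=\langle U_\alpha\rangle$. By SU($N$) invariance, $z$ does not depend on $\alpha$. Since $\prod_\alpha U_\alpha=1$, we get $z^N=1+O((\gamma L)^{-1/2})$.

Along any path with $\gamma L\to\infty$ uniformly, $z$ is continuous and so stays near a single $N$th root of unity. At the VBS point,

$$z=\Big[1+\frac{e^{-2\pi i/L}-1}{N}\Big]^L\longrightarrow e^{-2\pi i/N}.$$

Conjugation by $\mathcal C$ sends $z$ to $\bar z$. This proves (a).

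**The line $\delta=g$.** Let $\Psi_R,\Psi_L$ be the eigenvectors of $\Pi_2\mathcal Q\Pi_2$ with eigenvalues $\pm L\mu_L$. Both $\mathcal C$ and inversion exchange them, up to phases. Translation commutes with $\mathcal Q$ and $\mathcal C$, so it acts as a scalar on their span.

Set $h=L^{-1.005}$. Then $hL$ tends to zero but greatly exceeds the splitting. The ground state at this $h$ therefore approaches $\Psi_R$ in norm, up to a phase. By (11), $\gamma L\to\infty$ uniformly as $h$ increases from this value to a fixed small one. So $\Psi_R$ has the same index as the phase $\delta<g$, and $\Psi_L$ has the conjugate index. This proves (b).

**Absence of dimer order.** In both cases, translation acts as a scalar on the low-lying space and reverses the sign of $\mathcal D$. Hence $\mathcal D\psi$ is orthogonal to this space for each low-lying eigenstate $\psi$. With $\gamma$ the gap above the space,

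$$\gamma\|\mathcal D\psi\|^2\le\tfrac12\langle\psi,[\mathcal D,[H,\mathcal D]]\psi\rangle\le CL.$$

The triangle inequality extends the bound to superpositions, which proves (c). ∎

**Proof of the Corollary.** The space of one site is the sum of a singlet and the adjoint representation. At the Heisenberg point, the singlet projector of each site commutes with $H$. Its restriction to the low-lying space is the same for all sites, because translation acts there as a scalar.

If this restriction were nonzero, some low-lying state would be a singlet on every site and would have zero energy. But the VBS trial state has energy $-gL(N-1/N)$. So both low-lying states belong to the sector with the adjoint representation on every site. Restricting $H$ to that sector preserves the gap bound. ∎

## 8. Summary and outlook

We have shown that the dimer point is an isolated point of fourfold coexistence, lying on the first-order line between two chiral Haldane phases. For large $N$ this line extends to the adjoint Heisenberg chain.

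We have not computed $s_0$. For $N=3$, the theorem therefore does not reach the Heisenberg point, and it does not exclude other phases away from the region (2). Our gap bounds are not optimal.

We also offer an explanation of the DMRG data, which we have not proved. Open ends favour the dimerized state by an energy of order one. The chiral states gain only about $2\chi_1Lt^2/(Ng)$ in the bulk. A finite open chain should then look dimerized in a window around the dimer point that shrinks as $L$ grows.

## Appendix: The loop estimates

### Random-cluster form

The loops divide space-time into regions. A *primal cluster* is a region made of strips along odd bonds, which are cut by odd bridges and joined by even bridges. The other regions are *dual clusters*. Diameters are measured in the maximum norm on the covering plane. Let $\Omega_+$ be the event that all primal clusters have diameter less than $r$, and define $\Omega_-$ in the same way for dual clusters.

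Put $q=N^2$. By Euler's formula, the loop weight equals

$$q^{k-\nu}\,q^{-n_{\rm odd}}\,\delta^{n_{\rm even}},$$

where $k$ counts primal clusters and $\nu\in\{0,1\}$ is their total genus. Without the factor $q^{-\nu}$, this is the continuum random-cluster model, which is critical at $\delta=1$.

We use its standard properties [8–10]: the FKG inequality, the domain Markov property, and monotonicity in $\delta$ and in the boundary conditions. Let $\phi_\delta^+$ be its free measure in the plane, so that $\phi^+=\phi_1^+$. Adding a bridge never increases the loop weight, so bridges are dominated by Poisson processes of rate one.

We will prove $\mu\ge c$ and the following two bounds, uniformly in $N$.

- **(A1)** Under $\phi^+$, a primal cluster of diameter at least $n$ meets a given unit square with probability at most $Ce^{-cn}$.
- **(A2)** At $\delta=1$, on the tori of Proposition 1, the probability that some loop has diameter at least $r$ is negligible.

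If all loops have diameter less than $r$, then exactly one of $\Omega_\pm$ occurs. The two events are equally likely, by translation.

At $\delta=1$, colour each loop with one of $N$ colours. The weights then become local. They are reflection positive across bond midlines and lines of constant time: given the bridges and colours on the reflection lines, the two halves are independent and have mirror-image laws.

The chessboard estimate [15] therefore applies to any tiling with an even number of tiles in each direction. It bounds the probability of events in distinct tiles by a product with one factor per event. That factor is the probability that the reflected event occurs in all tiles, raised to the power $1/\#\text{tiles}$.

### Large $N$

Large-$N$ Peierls arguments for this chain go back to [11]. We give a version with the uniformity that we need.

Fix a large power of two $\tau_0$. A cell $\{x\}\times[j\tau_0,(j+1)\tau_0]$ is *empty* if no bridge touches it. It is *mixed* if bridges touch $x$ from both sides during $[j\tau_0,(j+2)\tau_0]$. It is *bad* in either case.

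The configuration without bridges has weight $N^L$, while the partition function is at least $e^{\beta L/2}$. For $\beta\ge4\ln N$, the chessboard factor of an empty cell is thus at most $e^{-\tau_0/4}$.

Now suppose that all $m=L\beta/(2\tau_0)$ cells with a given parity of $j$ are mixed. The $n$ bridges cut the world lines into $2n$ segments. At least $m$ of these segments end on two different bonds. A loop containing such a segment has at least four segments, and every loop has at least two. There are therefore at most $n-m/4$ loops, and the total weight is at most $e^{\beta L}N^{-m/4}$. The chessboard factor of a mixed cell is at most $e^{2\tau_0}N^{-1/4}$.

Choose $\tau_0$ large and then $N\ge N_1$. Split any set of bad cells into the empty cells and the two parity classes of mixed cells, and keep the largest class. Any $k$ given cells are then all bad with probability at most $\eta^k$, where $\eta$ is as small as we wish.

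Call a loop *elementary* if it has two segments and spans at most two cells in time. Every point of any other loop is within three cells of a bad cell. This is immediate on a segment that contains a whole cell or ends on two different bonds. Any other segment has both ends on one bond. The next segment along the loop then either closes an elementary loop or ends on a different bond.

Summing over connected sets of nearby bad cells gives (A2). It also shows that a contractible non-elementary loop of diameter at least $n$ meets or surrounds a given unit square with probability at most $e^{-cn}/100$.

To transfer this bound to $\phi^+$, take a very large torus and reveal the primal clusters that meet the complement of a square of side $6r$. With probability at least $\mathbb P(\Omega_+)\ge1/3$, they miss the central square of side $2r$. In that case the unrevealed configuration has free boundary conditions and dominates the free measure on the central square.

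Letting $r\to\infty$ gives (A1). It also shows that the primal cluster at a given point contains an even bridge with $\phi^+$-probability at most $3/100$. Hence $p_+(1,2,0)\ge0.97$ and $p_+(2,3,0)\le0.03$, so $\mu\ge1/2$.

### The remaining values of $N$

For $3\le N<N_1$, constants may depend on $N$. We use two published results.

- At criticality with $q>4$, the free continuum random-cluster measure connects a given point to distance $n$ with probability at most $e^{-cn}$ ([10], Sec. 1.3). This gives (A1), by FKG with the event that a unit interval has no cut.
- For $N\ge3$, the two ground states have alternating bond energies, so $\mu>0$ ([9], the dimerization theorem for $S>1/2$).

It remains to prove (A2). A loop of diameter at least $r$ crosses, in the short direction, one of $O(L\beta)$ rectangles with sides $r/8$ and $r$. We take their vertical sides on bond midlines.

Consider a horizontal crossing. Divide the two vertical sides into intervals of length $\zeta$. With probability at least $1-2r\zeta$, no interval contains two bridges. Outside this exception, the crossing belongs to one of $4(r/\zeta)^2$ events. Each event specifies one interval on each side, containing exactly one bridge, and the strands of these two bridges that an arc joins inside the rectangle.

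When such an event is reflected into all tiles, the arcs join up. They form a winding loop in each of the $k=\beta/r$ rows.

Cut the torus along two tile boundaries. By symmetry between primal and dual clusters, we may take the vertical cut on an even bond. Removing the bridges on that bond and cutting at time zero changes the number of clusters by at most $L$ plus the number of bridges removed. The law of the remaining configuration therefore has density at most $e^{C(L+\beta)}$ relative to the free measure on the box.

The $k$ loops become disjoint crossings of the box. A primal cluster borders at most two of them, so there are at least $k/2$ distinct clusters of diameter at least $L/2$. Reveal clusters one at a time. The remainder always has free boundary conditions, so (A1) bounds the probability of the reflected event by

$$e^{C(L+\beta)}\big(CL\beta\,e^{-cL}\big)^{k/2}.$$

There are $8L\beta/r^2$ tiles, and $L,\beta\ge r^2$. The chessboard factor is therefore at most $Ce^{-c'r}$ for some $c'>0$. Choosing $\zeta\approx e^{-c'r/3}$ makes the crossing probability negligible.

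For a vertical crossing, specify its two end sites. The reflected arcs then join automatically, and the same estimate holds with $L$ and $\beta$ exchanged. This proves (A2).

### Proof of Proposition 1

Part (ii) follows from (A1) and the bounds on $\mu$.

Let $\delta\le1$ and condition on $\Omega_+$, where $\nu=0$. Enlarge each given square by $3r$ on every side. Reveal the primal clusters that meet the complement of the enlarged squares; they penetrate a distance less than $r$.

The unrevealed parts are independent. Each has a free measure, conditioned to contain no cluster of diameter at least $r$. By (A1) and monotonicity, this conditioning has a negligible effect. The monotone coupling with $\phi_\delta^+$ agrees in the original square unless a cluster joins that square to the revealed set, which is also negligible. This proves the statement about local laws, for $\Omega_+$ at every $\delta\le1$ and, by translation, for $\Omega_-$ at $\delta=1$.

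Let $W_\pm(\delta)$ be the total weight of $\Omega_\pm$. Adding an even bridge multiplies the weight by $\delta w$, where $w\in\{1,1/q\}$. Thus $\partial_\delta\ln W_+$ is the integral over bridge positions of the conditional mean of $w$, times the indicator that $\Omega_+$ persists. This is a bounded function of the configuration in a square of side $8r$, so

$$\partial_\delta\ln W_+=\tfrac12L\beta\,\phi_\delta^+(w)+\text{negligible}.$$

At $\delta=0$ the strips are independent, and $W_+=e^{L\beta/2}(1+\text{negligible})$. Integrating gives

$$W_+(\delta)=e^{-f(\delta)L\beta}(1+\text{negligible})\qquad(0\le\delta\le1).\tag{12}$$

Together with (A2), this proves (i), with $f_0=f(1)$.

For (iii), put $\kappa=\ell^{-2}\ln^2\ell$. For $\delta\in[1-\kappa,1]$, the factor $\delta^{n_{\rm even}}$ changes the conditional law in an enlarged square by $O(\kappa r^2)=o(1)$. This holds on both $\Omega_+$ and $\Omega_-$. Hence

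$$\partial_\delta\ln(W_-/W_+)=\tfrac12L\beta\,(\mu+o(1)),$$

and so $W_-/W_+\le e^{-c\ln^2\ell}$ at $\delta=1-\kappa$.

As $\delta$ decreases from 1 to $1-\kappa$, the weight outside $\Omega_+\cup\Omega_-$ decreases, while $W_+$ loses at most a factor $e^{4\ln^2\ell}$. The relative weight outside $\Omega_+\cup\Omega_-$ therefore stays negligible. The odds against $\Omega_+$ at $\delta=1-\kappa$ are thus at most $2e^{-c\ln^2\ell}$.

Under the random-cluster measure, these odds are larger by a factor between $1$ and $q\le\ell^{200}$. Under that measure they also decrease as $\delta$ decreases. So the odds against $\Omega_+$ are $o(1)$ for all $\delta\le1-\kappa$, and (12) gives (iii). ∎
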